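\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thZ}{Theorem Z}
\newtheorem*{thPZ}{Theorem PZ}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\at}{\widetilde{\mathcal A}}
\newcommand{\ct}{\widetilde{\mathcal C}}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
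\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Exceptional sets in the Denjoy-Young-Saks theorem]{The exceptional sets in the Denjoy-Young-Saks theorem on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

L. Zaj\'\i\v cek proved that the Hadamard directional derivatives of any real function on a separable Banach space satisfy the Denjoy-Young-Saks relations outside a $\ct$-null set. We determine the $\sigma$-ideal generated by the exceptional sets. Each exceptional set belongs to the Preiss--Zaj\'\i\v cek class $\at$ and is a countable union of sets of zero width. Conversely, each $\ct$-null set is covered by countably many exceptional sets of continuous functions. In particular $\at=\ct$, which answers a question of Preiss and Zaj\'\i\v cek. In $c_0$, this $\sigma$-ideal is strictly larger than the one generated by the G\^ateaux non-differentiability sets of Lipschitz mappings into spaces with the Radon--Nikod\'ym property.

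\bigskip

{\it Keywords}: Denjoy-Young-Saks theorem, Hadamard directional derivatives, $\at$-null set, $\ct$-null set, width, cone-monotone function, G\^ateaux differentiability

\medskip

{\it Mathematics Subject Classification}: Primary: 46G05; Secondary: 26B05, 28A05

\section{Introduction}

The Denjoy-Young-Saks theorem lists the configurations of Dini derivatives which a function of one variable can have outside a null set. U.S. Haslam-Jones \cite{Ha} and A.J. Ward \cite{Wa} found the corresponding list in the plane, in terms of the upper and lower Hadamard derivatives $f^+_H(x,v)$, $f^-_H(x,v)$. L. Zaj\'\i\v cek \cite[Theorem 5.3]{Za} then proved the following result (see Section 2 for the definitions).

\begin{thZ}
Let $f$ be a real function on an open subset $G$ of a separable Banach space $X$. Denote by $N(f)$ the set of those $x\in G$ at which none of the following holds:
\begin{enumerate}
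\item[(i)] $f$ is Hadamard differentiable at $x$,
\item[(ii)] $f^+_H(x,\cdot)\equiv\infty$ and $f^-_H(x,\cdot)\equiv-\infty$,
\item[(iii)] $f^+_H(x,\cdot)\equiv\infty$ and $f^-_H(x,\cdot)\in X^*$,
\item[(iv)] $f^-_H(x,\cdot)\equiv-\infty$ and $f^+_H(x,\cdot)\in X^*$.
\end{enumerate}
Then $N(f)\in\ct$.
\end{thZ}

The list (i)--(iv) cannot be shortened \cite[Remark 5.7]{Za}, so what remains to be decided is the size of $N(f)$. Two $\sigma$-ideals contained in $\ct$ are natural candidates. D. Preiss and L. Zaj\'\i\v cek \cite{PZ} proved that Lipschitz functions are G\^ateaux differentiable outside a set from $\at$, and left open whether $\at=\ct$ (see \cite[p.~19]{PZ}, \cite{Du} and \cite[Remark 2.4]{Za}). Later Preiss \cite{Pr} obtained a partial form of Theorem Z with a $\sigma$-ideal $\ct^o$, and D. Bongiorno \cite{Bo} showed that $\ct^o\subset\at$.

We prove (Theorem \ref{main1}) that $N(f)\in\at$. More precisely, $N(f)$ splits into countably many sets, each of which has open neighbourhoods that are uniformly small on all curves running close to one direction. These directions can be taken from any prescribed sequence with dense linear span. We also prove the converse (Theorem \ref{main2}), and so obtain the final form of the theorem:
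\begin{equation}\label{sharp}
\text{a $\sigma$-ideal $\I$ contains all the sets $N(f)$ if and only if $\ct\subset\I$.}
\end{equation}
Consequently $\ct^o=\at=\ct$ in every separable Banach space. Corollary \ref{fre} is the analogue of \eqref{sharp} for the Fr\'echet version of Theorem Z.

One might hope for still more, namely that the sets $N(f)$ are no larger than the exceptional sets in Rademacher's theorem. This is false (Theorem \ref{main3}). There is a probability measure on $c_0$ with respect to which all Lipschitz mappings into spaces with the Radon--Nikod\'ym property (RNP) are G\^ateaux differentiable almost everywhere, while one continuous function violates (i)--(iv) almost everywhere.

Some comments on the finite-dimensional case are in order. The notion of width is due to G. Alberti, M. Cs\"ornyei and D. Preiss (see \cite{ACP}). For $X=\R^n$, the passage from nullness on curves to zero width is an unpublished result of A. M\'ath\'e, described in \cite[Section 1]{MP}. His statement controls the aperture of the cones more precisely than our Proposition \ref{cap}. Our method also shows that $\ct(\R^n)$ consists of all Lebesgue null sets. This statement is not new: it follows from \cite{ACP} for $n=2$, and from a result announced by M. Cs\"ornyei and P. Jones for general $n$ (see \cite{MP}). Its counterpart for measures follows from \cite{DR}, and another structure theorem for null sets was recently obtained in \cite{Ga}. We know of no published proof for sets when $n\ge3$, so we include a short one.

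Section 2 fixes the notation. Section 3 contains the main step, which says that $\ct$-null sets are countable unions of sets of zero width. In Section 4 we change the directions, and in Section 5 we construct the measure on $c_0$. The main results are deduced in Section 6.

\section{Preliminaries}

\subsection{Basic notation}
Throughout, $X\ne\{0\}$ is a separable real Banach space, $S_X$ is its unit sphere, $B(x,r)$ is an open ball, and $\lambda$ is Lebesgue measure. A sequence in $S_X$ is \emph{complete} if its linear span is dense in $X$. We use the following standard partitions of unity.

\begin{fact}\label{pu}
For every open cover of a nonempty open set $G\subset X$ there are Lipschitz functions $\psi_j:X\to[0,1]$ with $\sum_j\psi_j=\chi_G$ whose supports form a locally finite family in $G$. Each support lies in a member of the cover and has positive distance from $X\setminus G$.
\end{fact}

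\begin{proof}
Cover $G$ by balls $B(x_j,r_j)$ such that each $B(x_j,3r_j)$ lies in $G$ and in a member of the cover. Take Lipschitz $g_j:X\to[0,1]$ equal to $1$ on $B(x_j,r_j)$ and to $0$ outside $B(x_j,2r_j)$. Put $\psi_j:=g_j\prod_{i<j}(1-g_i)$.
\end{proof}

\subsection{Directional derivatives}
We write $f'(x,v)$ for the two-sided directional derivative. The upper and lower limits of $(f(x+tv)-f(x))/t$ as $t\to0+$ are denoted by $D^+f(x,v)$ and $D_+f(x,v)$. Further,
$$f^+_H(x,v):=\limsup_{z\to v,\,t\to0+}\frac{f(x+tz)-f(x)}t,\qquad f^-_H(x,v):=-(-f)^+_H(x,v).$$
The function $f$ is \emph{Hadamard differentiable} at $x$ if $f^+_H(x,\cdot)=f^-_H(x,\cdot)\in X^*$. An inspection of (i)--(iv) shows that
\begin{equation}\label{inf}
x\in N(f)\quad\text{if $f^-_H(x,v)=\infty$ or $f^+_H(x,v)=-\infty$ for some $v$.}
\end{equation}
We call $g:X\to\R$ \emph{cone-monotone} if there are $v\in S_X$ and $\ep>0$ such that $g(x+te)\ge g(x)$ whenever $x\in X$, $t\ge0$ and $\|e-v\|\le\ep$.

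A set $P$ is \emph{directionally porous} if for each $x\in P$ there is $z\in X$ with $\limsup_{t\to0+}\dist(x+tz,P)/t>0$. In Section 5 we need the following consequence of \cite[Theorem 2]{PZ}.

\begin{thPZ}
Let $F$ be a Lipschitz mapping of $X$ into a Banach space. The set of points at which $F'(x,z)$ exists for all $z\in X$, but $F$ is not G\^ateaux differentiable, is a countable union of directionally porous sets.
\end{thPZ}

\subsection{Null sets and width}
Let $v\in S_X$ and $0<\ep<1$. A \emph{$(v,\ep)$-curve} is a mapping $\vf:\R\to X$ such that $t\mapsto\vf(t)-tv$ is $\ep$-Lipschitz. If $u$ is $L$-Lipschitz, then $u\circ\vf$ is $2L$-Lipschitz and
\begin{equation}\label{chain}
(u\circ\vf)'(s)\ge D^+u(\vf(s),v)-L\ep\quad\text{for almost all } s.
\end{equation}

\begin{definition}
Let $\at(v,\ep)$ consist of the Borel sets $B$ with $\lambda(\vf^{-1}(B))=0$ for all $(v,\ep)$-curves $\vf$. Let $\at(v)$ consist of the countable unions of sets from $\bigcup_\ep\at(v,\ep)$. A set belongs to $\ct$ (resp.\ $\at$) if it lies in a Borel set $B$ which, for some sequence (resp.\ for every complete sequence) $(v_n)$ in $S_X$, can be written as $\bigcup_n B_n$ with $B_n\in\at(v_n)$.
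\end{definition}

These are the classes of \cite{PZ}, completed by taking subsets as in \cite{Za}. The restrictions $\|v\|=1$ and $\ep<1$ do not affect them. Clearly $\at\subset\ct$.

\begin{definition}
The \emph{width} of an open set $U$ is
$$w_{v,\ep}(U):=\sup\{\lambda(\vf^{-1}(U)):\ \vf\text{ is a $(v,\ep)$-curve}\}.$$
We write $E\in\W(v,\ep)$ if $E$ has open supersets $U$ with $w_{v,\ep}(U)$ arbitrarily small. We say that $E$ has \emph{zero width} if this holds for some $v$ and $\ep$. The $\sigma$-ideal generated by $\bigcup_\ep\W(v,\ep)$ is denoted by $\W(v)$.
\end{definition}

Bounded open sets have finite width. The system $\W(v,\ep)=\W(-v,\ep)$ is a $\sigma$-ideal, and
\begin{equation}\label{hull}
\text{each set from $\W(v,\ep)$ lies in a $G_\delta$ set from $\at(v,\ep)$.}
\end{equation}

The next construction is due to Alberti, Cs\"ornyei and Preiss; cf.\ \cite[Section 2]{MP}.

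\begin{lemma}\label{wf}
Let $V$ be open and $w_{v,\ep}(V)\le\eta$. Then there is a $(1/\ep)$-Lipschitz function $u:X\to[0,\eta]$ such that $u'(x,v)=1$ for $x\in V$, and $u(x+te)\ge u(x)$ whenever $x\in X$, $t\ge0$ and $\|e-v\|\le\ep$.
\end{lemma}

\begin{proof}
Call $(\vf,s)$ admissible for $x$ if $\vf$ is a $(v,\ep)$-curve, $s\ge0$ and $\vf(0)=x+sv$. Let $u(x)$ be the supremum of
$$\lambda\big(\vf^{-1}(V)\cap(-\infty,0]\big)-s$$
over all admissible pairs. Then $0\le u\le\eta$. Continuing $\vf$ from $\vf(0)$ with velocity $e$ for time $t$, and shifting the parameter, we get $u(x+te)\ge u(x)$. If $(\vf,s)$ is admissible for $x+tv$, then $(\vf,s+t)$ is admissible for $x$, so $u(x+tv)\le u(x)+t$. For $y\ne x$ put $t:=\|y-x\|/\ep$ and $e:=v+(y-x)/t$. Then $u(x)\le u(x+te)=u(y+tv)\le u(y)+t$, which is the Lipschitz estimate.

Finally, let $[x,x+tv]\subset V$ and let $(\vf,s)$ be admissible for $x$. If $s\ge t$, then $(\vf,s-t)$ is admissible for $x+tv$. If $s<t$, continue $\vf$ with velocity $v$ up to $x+tv$. In both cases the value increases by $t$. Hence $u(x+tv)=u(x)+t$.
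\end{proof}

\begin{corollary}\label{mon}
If $E\in\W(v,\ep)$, then there is a continuous cone-monotone $g:X\to[0,1]$ with $g^-_H(x,v)=\infty$ for all $x\in E$. In particular $E\subset N(g)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{wf} to open sets $V_k\supset E$ of width at most $2^{-k}$, and let $g:=\sum_{k\ge1}u_k$. Each $u_k$ is Lipschitz, so $(u_k)^-_H(x,v)=1$ on $E$. Each $u_k$ is also nondecreasing in all directions close to $v$. Hence $g^-_H(x,v)\ge m$ on $E$ for every $m$.
\end{proof}

\section{Zero width via nullness on curves}

We begin with a criterion for zero width. It is essential that it requires only pointwise convergence, since this is the only convergence which compactness provides in infinite dimensions.

\begin{lemma}\label{key}
Let $v\in S_X$ and $0<c<1$. Let $u_n:X\to\R$ be $1$-Lipschitz functions converging pointwise to $0$. Then
$$E:=\{x\in X:\ D^+u_n(x,v)>c\ \text{ for all } n\}\in\W(v,c/60).$$
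\end{lemma}

\begin{proof}
Let $U\ne\emptyset$ be a bounded open set.

\underline{First step}: We construct a $15$-Lipschitz function $h$ which vanishes outside $U$ and satisfies $D^+h(x,v)>c/2$ for $x\in E\cap U$.

Put $\theta:=c/28$ and
$$p(x):=\inf_{t\in\R}\big(\|x-tv\|+\theta|t|\big).$$
This is a norm with $\theta\|x\|\le p(x)\le\|x\|$ and $p(v)\le\theta$. We denote its balls and distances by $B_p$ and $\dist_p$. Each point of $B_p(a,R)$ is within $\|\cdot\|$-distance $R$ of the segment $\{a+tv:|t|\le R/\theta\}$, on which $u_n\to0$ uniformly. Therefore
\begin{equation}\label{needle}
\limsup_{n\to\infty}\ \sup_{B_p(a,R)}|u_n|\le R.
\end{equation}
Let $(x_j)$ be dense in $U$, and set
$$r_j:=\tfrac1{10}\dist_p(x_j,X\setminus U),\qquad V_j:=B_p(x_j,r_j)\setminus\bigcup_{i<j}B_p(x_i,r_i).$$
The sets $V_j$ cover $U$. By \eqref{needle}, choose $n_j$ with $|u_{n_j}|<3r_j$ on $B_p(x_j,2r_j)$. Let $\tilde u_j$ be the truncation of $u_{n_j}$ to $[-3r_j,3r_j]$. Using only those $j$ for which $V_j\ne\emptyset$, define
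$$h_j:=\tilde u_j+4r_j-14\dist_p(\cdot,V_j),\qquad h:=\max\big(0,\sup_jh_j\big).$$
Then $h$ is finite and $15$-Lipschitz, and $h_j>0$ on $V_j$. Moreover,
\begin{equation}\label{pos}
h_j(x)>0\ \Longrightarrow\ \dist_p(x,V_j)<r_j/2\ \Longrightarrow\ p(x-x_j)<3r_j/2.
\end{equation}
So $h>0$ on $U$ and $h=0$ outside $U$.

We claim that the supremum is attained at each $x\in U$. Choose $i$ with $p(x-x_i)<r_i/4$, and suppose that $h_j(x)>0$. By \eqref{pos},
$$10r_j\le10r_i+p(x_i-x_j)<10r_i+r_i/4+3r_j/2,$$
whence $r_j<3r_i/2$. If $j>i$, then $V_j$ misses $B_p(x_i,r_i)$, so $\dist_p(x,V_j)\ge3r_i/4>r_j/2$. This contradicts \eqref{pos}. Thus $j\le i$, and the claim follows.

Now let $x\in E\cap U$ and $h(x)=h_j(x)$. By \eqref{pos}, $\tilde u_j=u_{n_j}$ near $x$. Since $h\ge h_j$,
$$D^+h(x,v)\ge D^+h_j(x,v)\ge D^+u_{n_j}(x,v)-14p(v)>c/2.$$

\underline{Second step}: Let $U'$ be the set of those $x\in U$ for which
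$$h(x+tv)-h(x)>ct/2\quad\text{for some }\ 0<t<\tfrac12\dist(x,X\setminus U).$$
It is open and contains $E\cap U$. With $\kappa:=c/60$, we show that
\begin{equation}\label{contr}
w_{v,\kappa}(U')\le(1-c/124)\,w_{v,\kappa}(U).
\end{equation}
Let $\vf$ be a $(v,\kappa)$-curve, and let $(a,b)$ be a component of the bounded open set $\vf^{-1}(U)$. For $s\in[a,b]$ put
$$P(s):=h(\vf(s))-cs/4,\qquad m(s):=\max_{[s,b]}P.$$
Both functions are $31$-Lipschitz, and $m$ is locally constant on $\{m>P\}$. Since $h(\vf(a))=h(\vf(b))=0$,
$$c(b-a)/4=P(a)-P(b)\le m(a)-m(b)\le31\,\lambda(\{m=P\}).$$
Suppose that $s\in(a,b)$ and $\vf(s)\in U'$, and take $t$ from the definition of $U'$. Then $\vf([s,s+t])\subset U$, so $s+t<b$. Also
$$P(s+t)-P(s)>ct/2-15\kappa t-ct/4=0.$$
Hence $m(s)>P(s)$. So $\vf^{-1}(U')$ occupies at most the fraction $1-c/124$ of $(a,b)$, and \eqref{contr} follows.

Starting from a ball $U$ and iterating \eqref{contr}, we obtain $E\cap U\in\W(v,\kappa)$. Countably many balls cover $E$.
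\end{proof}

For compact sets, zero width follows from the usual limiting argument.

\begin{lemma}\label{comp}
Each compact set $K\in\at(v,\ep)$ belongs to $\W(v,\ep)$.
\end{lemma}

\begin{proof}
Otherwise there are $\eta>0$ and $(v,\ep)$-curves $\vf_k$ such that the sets $T_k:=\{t:\dist(\vf_k(t),K)\le1/k\}$ have measure at least $\eta$. Their diameters are bounded, so after shifting parameters we may assume that $T_k\subset[0,R]$. A subsequence of the compact sets
$$\Gamma_k:=\{(t,x)\in[0,R]\times K:\ \|\vf_k(t)-x\|\le1/k\}$$
converges in the Hausdorff metric to some $\Gamma$. Each neighbourhood of the projection $T$ of $\Gamma$ to $[0,R]$ contains some $T_k$, so $\lambda(T)\ge\eta$. For $(t,x),(t',x')\in\Gamma$ we have $\|x-x'-(t-t')v\|\le\ep|t-t'|$. Thus $\Gamma$ is the graph of a mapping $\vf:T\to K$. Extend it affinely to the bounded components of $\R\setminus T$, and with velocity $v$ to the unbounded ones. We obtain a $(v,\ep)$-curve with $\lambda(\vf^{-1}(K))\ge\eta$, a contradiction.
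\end{proof}

To pass to Borel sets we follow the proof of Choquet's capacitability theorem (see \cite[Section 30]{Ke}). We apply it not to the width, but to the smallest possible oscillation of a Lipschitz function whose slope is at least $1$ on the given set, up to a set from $\W(v)$.

\begin{proposition}\label{cap}
If $B\in\at(v,\ep)$, then $B\in\W(v)$.
\end{proposition}

\begin{proof}
Fix $\eta>0$. Let $\mathcal S_\eta$ be the family of all $E\subset X$ for which there is a $(1/\ep)$-Lipschitz $u:X\to[0,\eta]$ with
$$\{x\in E:\ D_+u(x,v)<1\}\in\W(v).$$
This family is closed under taking subsets. We claim that it is closed under increasing countable unions.

Let $E_1\subset E_2\subset\cdots$ belong to $\mathcal S_\eta$, with functions $u_n$. Since $X$ is separable, we may assume, passing to a subsequence, that $u_n$ converges pointwise to a $(1/\ep)$-Lipschitz $u:X\to[0,\eta]$. Put
$$Z_{m,k}:=\{x:\ D_+u(x,v)<1-1/k\ \text{ and }\ D_+u_n(x,v)\ge1\text{ for all }n\ge m\}.$$
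For $x\in Z_{m,k}$ and $n\ge m$ we have
$$D^+(u_n-u)(x,v)\ge D_+u_n(x,v)-D_+u(x,v)>1/k.$$
So Lemma \ref{key}, applied to $\frac\ep2(u_n-u)$, $n\ge m$, gives $Z_{m,k}\in\W(v)$. The set $\{x\in\bigcup_nE_n:D_+u(x,v)<1\}$ is covered by the sets $Z_{m,k}$ and the sets $\{x\in E_n:D_+u_n(x,v)<1\}$. This proves the claim.

Suppose that $B\notin\mathcal S_\eta$, and write $B=\pi(\N^\N)$ with $\pi$ continuous. By the claim we can choose $n_1,n_2,\dots$ successively so that $\pi(\Sigma_k)\notin\mathcal S_\eta$ for all $k$, where
$$\Sigma_k:=\{\sigma\in\N^\N:\ \sigma_i\le n_i\text{ for }i\le k\}.$$
The set $K:=\pi(\bigcap_k\Sigma_k)$ is a compact subset of $B$. By Lemmas \ref{comp} and \ref{wf}, it has an open neighbourhood $V\in\mathcal S_\eta$. Any sequence of points $\sigma^k\in\Sigma_k$ has a subsequence converging to a point of $\bigcap_k\Sigma_k$. Hence $\pi(\Sigma_k)\subset V$ for some $k$, a contradiction.

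Thus $B\in\mathcal S_{1/n}$ for all $n$; let $u_n$ be the corresponding functions. Outside a set from $\W(v)$, each $x\in B$ satisfies $D_+u_n(x,v)\ge1$ for all $n$. It remains to apply Lemma \ref{key} to $\ep u_n$ with $c=\ep/2$.
\end{proof}

\section{Change of directions via weights}

The following lemma turns a lower bound for a sum of directional derivatives into a decomposition. The proof uses multiplicative weights, localized by partitions of unity much as in \cite[Section 2]{MP}.

\begin{lemma}\label{split}
Let $v_1,\dots,v_d\in S_X$, $L\ge1$ and $E\subset X$. Suppose that for each $\eta>0$ there are an open set $V\supset E$, $L$-Lipschitz functions $u_i:X\to[-\eta,\eta]$ and continuous functions $a_i:V\to[-L,L]$ such that
$$D^+u_i(x,v_i)\ge a_i(x)\quad(i\le d),\qquad\sum_{i=1}^da_i(x)\ge1\qquad\text{for all }x\in V.$$
Then $E=E_1\cup\dots\cup E_d$ with $E_i\in\W(v_i,\kappa)$, where $\kappa:=1/(4dL)$.
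\end{lemma}

\begin{proof}
We may assume that $E$ is nonempty and lies in an open ball $G_0$. Put $\theta:=1/(16dL^2)$. For a positive continuous function $\rho$ on an open set $G$, let
$$I_i(G,\rho):=\sup\Big\{\int_{\vf^{-1}(G)}\rho\circ\vf:\ \vf\text{ is a $(v_i,\kappa)$-curve}\Big\}.$$
Let $G$ be open with $E\subset G\subset G_0$, let $\rho_1,\dots,\rho_d$ be positive and continuous on $G$, and let $\tau>0$. We will find an open $G'$ with $E\subset G'\subset G$ and positive continuous $\rho_i'$ on $G'$ such that
\begin{equation}\label{step}
\prod_i\rho_i'\ge e^{\theta/4}\prod_i\rho_i\ \text{ on }G',\qquad I_i(G',\rho_i')\le I_i(G,\rho_i)+\tau.
\end{equation}

By Fact \ref{pu} there are a partition of unity $(\psi_j)$ on $G$ and constants $c_{ij}>0$ with $c_{ij}\le\rho_i\le e^{\theta/(4d)}c_{ij}$ on $\supp\psi_j$. For each $j$, use the assumption with a small $\eta_j$, to be specified later, and obtain $V_j$, $u_{ij}$, $a_{ij}$. By local finiteness, the set
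$$G':=G\setminus\bigcup_j(\supp\psi_j\setminus V_j)\supset E$$
is open. Put $b_{ij}:=a_{ij}-L\kappa$, and define continuous functions on $G'$ by
$$\rho_i':=\sum_j\psi_jc_{ij}(1+\theta b_{ij}),\qquad b_i:=\sum_j\psi_jb_{ij}.$$
We have $|b_{ij}|\le2L$, $2L\theta\le1/2$ and $\sum_ib_i\ge3/4$. Hence $\rho_i'\ge e^{-\theta/(4d)}\rho_i(1+\theta b_i)>0$. Since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$,
$$\sum_i\log(1+\theta b_i)\ge\tfrac34\theta-4dL^2\theta^2=\theta/2.$$
This gives the first part of \eqref{step}.

Let $\vf$ be a $(v_i,\kappa)$-curve. By \eqref{chain}, $b_{ij}\circ\vf\le(u_{ij}\circ\vf)'$ almost everywhere on $\vf^{-1}(V_j)$. Also $1+\theta(u_{ij}\circ\vf)'\ge0$ almost everywhere on $\R$. Integrating by parts, we get
\begin{align*}
\int_{\vf^{-1}(G')}\rho_i'\circ\vf&\le\sum_jc_{ij}\int_\R(\psi_j\circ\vf)\big(1+\theta(u_{ij}\circ\vf)'\big)\\
&\le I_i(G,\rho_i)+\sum_j2\theta c_{ij}\eta_j\Lip(\psi_j)\,w_{v_i,\kappa}(G_0).
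\end{align*}
We choose the $\eta_j$ so that the last sum is at most $\tau$ for each $i$. Then \eqref{step} holds.

Start with $\rho_i^0=1$ on $G_0$, and apply \eqref{step} repeatedly with $\tau=2^{-k}$. We obtain open sets $G_k\supset E$ and functions $\rho_i^k$ with $\prod_i\rho_i^k\ge e^{k\theta/4}$ and $I_i(G_k,\rho_i^k)\le C$, where $C$ does not depend on $k$. For each $k$, the open sets
$$U_i^k:=\{x\in G_k:\ \rho_i^k(x)>\tfrac12e^{k\theta/(4d)}\},\qquad i\le d,$$
cover $E$, and $w_{v_i,\kappa}(U_i^k)\le2Ce^{-k\theta/(4d)}$. These bounds are summable in $k$. So we may take $E_i:=E\cap\bigcap_m\bigcup_{k\ge m}U_i^k$.
\end{proof}

Our first application is close to the inclusion $\ct^o\subset\at$ of \cite{Bo}. We give a direct proof, which yields pieces of zero width.

\begin{proposition}\label{dir}
Let $E\in\W(v,\ep)$ and let $(v_n)$ be a complete sequence. Then $E$ is a finite union of sets from $\bigcup_n\W(v_n)$.
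\end{proposition}

\begin{proof}
Let $E\ne\emptyset$. Choose $z=\sum_{i=1}^d\alpha_ie_i\in S_X$ with $\|z-v\|<\ep/2$, where $\alpha_i>0$ and $e_i\in\{\pm v_n:n\in\N\}$. Then $E\in\W(z,\ep/2)$. Put $M:=2/\ep$, $\alpha:=\sum_i\alpha_i\ge1$ and $\tau:=1/(2\alpha)$.

Given $\eta>0$, Lemma \ref{wf} provides an open $V\supset E$ and an $M$-Lipschitz $u:X\to[0,\eta]$ with $u'(\cdot,z)=1$ on $V$. Take a partition of unity $(\psi_j)$ on $V$ from Fact \ref{pu}. Choose $r_j>0$ with $dr_j<\dist(\supp\psi_j,X\setminus V)$ and $\sum_jMdr_j\Lip(\psi_j)\le\tau$. Define
$$u^j(x):=\int_{[0,1]^d}u\Big(x+r_j\sum_is_ie_i\Big)\,ds,\qquad\tilde u:=u+\sum_j\psi_j(u^j-u).$$
Each $u^j$ is $M$-Lipschitz and $|u^j-u|\le Mdr_j$. The derivatives $(u^j)'(\cdot,e_i)$ exist and are continuous, being averages of difference quotients of $u$ with step $r_j$. Hence
$$\sum_i\alpha_i(u^j)'(x,e_i)=(u^j)'(x,z)=1\quad\text{for }x\in\supp\psi_j.$$
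Further, $0\le\tilde u\le\eta$ and
\begin{multline*}
\tilde u(y)-\tilde u(x)=(1-\chi_V(x))(u(y)-u(x))+\sum_j\psi_j(x)(u^j(y)-u^j(x))\\
+\sum_j(\psi_j(y)-\psi_j(x))(u^j-u)(y).
\end{multline*}
The last sum has absolute value at most $\tau\|y-x\|$. So $\tilde u$ is $(M+1)$-Lipschitz, and the functions
$$u_i:=2\alpha_i\tilde u,\qquad a_i:=2\alpha_i\Big(\sum_j\psi_j\,(u^j)'(\cdot,e_i)-\tau\Big)$$
satisfy $D^+u_i(\cdot,e_i)\ge a_i$ and $\sum_ia_i=1$ on $V$. Since $|u_i|\le2\alpha\eta$, Lemma \ref{split} applies with $L=2\alpha(M+1)$.
\end{proof}

The second application concerns $\R^n$. The vector field below is of the kind found by Uy \cite{Uy} in the plane, and we obtain it by the Davie--\O ksendal dualization \cite{DO} of a weak type inequality. Related fields for singular measures are constructed in \cite{DM}.

\begin{proposition}\label{fin}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. There is $\kappa>0$, depending only on $n$, such that each Lebesgue null set $E\subset\R^n$ is the union of $n$ sets $E_i\in\W(e_i,\kappa)$.
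\end{proposition}

\begin{proof}
It suffices to find $L=L(n)$ with the following property: for each null set $E$ there is an $L$-Lipschitz $F:\R^n\to\R^n$ with $|F|\le L\sqrt n$ which is smooth and satisfies $\dv F\ge1$ on an open set containing $E$. Indeed, apply this to $E/r$ and replace $F$ by $rF(\cdot/r)$, so that $|F|$ becomes arbitrarily small. Then Lemma \ref{split} applies with $u_i=F_i$ and $a_i=\partial_iF_i$.

We work on the torus $\R^n/\mathbb Z^n$. The image of $E$ lies in an open set $V$ with $\lambda(V)<1/2$; let $A$ be the complement of $V$. For $f\in L^2$, let $\phi_f$ be the solution of $\Delta\phi_f=f-\int f$ with mean zero, and let $Tf$ be its Hessian. The operator $T$ is bounded on $L^2$. Its kernel is smooth away from the origin, and near the origin it differs by a smooth function from that of the second order Riesz transforms. So the Calder\'on--Zygmund theorem \cite[Chapter II]{St} gives
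$$\lambda(\{|T^*M|>s\})\le C_n\|M\|_1/s\qquad(s>0)$$
for all matrix-valued $M\in L^2$.

The set $S:=\{f:0\le f\le\chi_A,\ \int f\ge1/4\}$ is convex and weakly compact in $L^2$. We claim that $|Tf|\le C:=4C_n$ almost everywhere for some $f\in S$. If not, the Hahn--Banach theorem yields $0\ne M\in L^2$ such that
$$\int f\,T^*M>C\|M\|_1\quad\text{for all }f\in S.$$
But the characteristic function of $A\cap\{|T^*M|\le C\|M\|_1\}$ belongs to $S$ and violates this inequality.

For such an $f$, the periodic field $F:=-4\nabla\phi_f$ is $4C$-Lipschitz and has mean zero, so $|F|\le4C\sqrt n$. On $V$ the function $\Delta\phi_f$ is constant. Hence $F$ is smooth there, and $\dv F=4\int f\ge1$.
\end{proof}

\section{A measure on $c_0$}

In this section $X=\R\times c_0$ with the maximum norm, so that $X$ is isometric to $c_0$. We write $x=(t,y)$ and $v:=(1,0)$. The unit vectors of the second factor are $e_1,e_2,\dots$, and $\partial_t$, $\partial_k$ are the derivatives in the directions $v$, $e_k$. The constants in $O(\cdot)$ are absolute.

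Put $r_k:=2^{-k^2}$ and $\ell_k:=2^{-k^2-k}$, so that $\ell_k/r_k=r_k/\ell_{k-1}=2^{-k}$. For $k\ge1$ define the following functions of $(t,y_k)$:
$$H_k:=\frac{r_k}{4\pi}\sin\frac{2\pi t}{r_k}\sin\frac{2\pi y_k}{r_k},\qquad\rho_k:=1+\partial_kH_k,\qquad\beta_k:=\frac{\partial_tH_k}{\rho_k}.$$
Then $1/2\le\rho_k\le3/2$ and $|\beta_k|\le1$. Let $\mu$ be the following measure of Riesz product type: $t$ is uniformly distributed on $[0,1)$ and, given $t$, the coordinates $y_k$ are independent with densities $\rho_k/r_k$ on $[0,r_k]$. It is a probability measure with compact support. We write $\E$ for expectations with respect to $\mu$.

\begin{lemma}\label{carry}
There is a Borel set $E\in\W(v,1/540)$ with $\mu(E)=1$.
\end{lemma}

\begin{proof}
The functions
$$q_k:=-\frac{r_k}{2\pi}\cos\frac{2\pi t}{r_k}\cos\frac{2\pi y_k}{r_k}$$
are $1$-Lipschitz, and $u_n:=\frac1n\sum_{k\le n}q_k\to0$ uniformly. Given $t$, the variables $\partial_tq_k=2(\rho_k-1)$ are independent, with means $\frac18-\frac18\cos(4\pi t/r_k)$. Thus the variables $\partial_tq_k-\frac18$ are uniformly bounded and orthogonal in $L^2(\mu)$. By the strong law of large numbers for such sequences, $\partial_tu_n\to1/8$ almost everywhere. By Lemma \ref{key} we may take
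$$E:=\bigcup_m\{x:\ \partial_tu_n(x)>1/9\text{ for all }n\ge m\}.\qedhere$$
\end{proof}

We use three standard facts about a Banach space $Z$ with the RNP (see \cite[Chapters 5 and 6]{BL}). Lipschitz mappings $\R^n\to Z$ are differentiable almost everywhere. Bounded $Z$-valued martingales converge almost everywhere. Finally, $Z$ contains no copy of $c_0$. By the Bessaga--Pe\l czy\'nski theorem, the last fact implies that if $\|\sum_{j\le n}\alpha_jz_j\|\le\max_j|\alpha_j|$ for all $n$ and all scalars, then $\sum_j\alpha_jz_j$ converges for every bounded sequence $(\alpha_j)$.

\begin{lemma}\label{vdir}
If $Z$ has the RNP and $F:X\to Z$ is Lipschitz, then $\partial_tF$ exists $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Let $F$ be $1$-Lipschitz. Denote by $I_k=I_k(t)$ the half-open dyadic interval of length $\ell_k$ containing $t$. Let $\F_k$ be the $\sigma$-algebra generated by $I_k,y_1,\dots,y_k$. As a function of $t\in I_k$, the product $\prod_{j\le k}\rho_j$ is constant up to a factor $e^{O(2^{-k})}$. Hence, given $\F_k$, the vector $(t,y_{k+1},\dots,y_{k+m})$ has density
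\begin{equation}\label{dens}
e^{O(2^{-k})}\rho_{k+1}\cdots\rho_{k+m}\qquad(m\ge0)
\end{equation}
with respect to the uniform distribution on $I_k\times[0,r_{k+1}]\times\dots\times[0,r_{k+m}]$.

Put $F_k(t,y):=F(t,y_1,\dots,y_k,0,0,\dots)$. Then $\|F-F_k\|\le r_{k+1}$ whenever $0\le y_j\le r_j$ for all $j$. Let $S_k(t,y)$ be the difference quotient of $F_k(\cdot,y)$ over $I_k(t)$. It is $\F_k$-measurable and $\|S_k\|\le1$.

\underline{First step}: We prove that $S_k$ converges almost everywhere.

Given the other coordinates, $(y_1,\dots,y_n)$ has an absolutely continuous distribution. So at almost every point, $F$ is differentiable along the span of $e_1,\dots,e_n$ for all $n$. At such a point $\|\sum_{j\le n}\alpha_j\partial_jF\|\le\max_j|\alpha_j|$. Consequently
$$R_k:=\sum_{j>k}\beta_j\,\partial_jF$$
is defined almost everywhere, $\|R_k\|\le1$, and $R_k\to0$ almost everywhere.

Fix an atom of $\F_{k-1}$, and let $\langle\cdot\rangle$ denote the mean over $(t,y_k)\in I_{k-1}\times[0,r_k]$. The function $H_k$ vanishes on the boundary of this rectangle, so integration by parts gives
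$$\langle\partial_kH_k\,\partial_tF_k\rangle=\langle\partial_tH_k\,\partial_kF_k\rangle.$$
Also $\langle\partial_tF_k\rangle=S_{k-1}+O(r_k/\ell_{k-1})$. By \eqref{dens}, $S_k=\E[\partial_tF_k\mid\F_k]+O(2^{-k})$. Using \eqref{dens} twice more, we obtain
\begin{align*}
\E[S_k\mid\F_{k-1}]&=\langle\rho_k\,\partial_tF_k\rangle+O(2^{-k})\\
&=S_{k-1}+\langle\rho_k\beta_k\,\partial_kF_k\rangle+O(2^{-k})\\
&=S_{k-1}+\E[\beta_k\,\partial_kF_k\mid\F_{k-1}]+O(2^{-k}).
\end{align*}
In the last line $F_k$ may be replaced by $F$. Indeed, the conditional mean of $\beta_k\partial_k(F-F_k)$, given all coordinates except $y_k$, is
$$\frac1{r_k}\int_0^{r_k}\partial_tH_k\,\partial_k(F-F_k)\,dy_k=-\frac1{r_k}\int_0^{r_k}\partial_k\partial_tH_k\,(F-F_k)\,dy_k=O\Big(\frac{r_{k+1}}{r_k}\Big).$$
Therefore $M_k:=S_k+\E[R_k\mid\F_k]$ satisfies $\E[M_k-M_{k-1}\mid\F_{k-1}]=O(2^{-k})$. So $M_k$ is the sum of a bounded martingale and a uniformly convergent sequence, and it converges almost everywhere. For each $m$, almost everywhere,
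$$\limsup_k\|\E[R_k\mid\F_k]\|\le\lim_k\E\Big[\sup_{j\ge m}\|R_j\|\ \Big|\ \F_k\Big]=\sup_{j\ge m}\|R_j\|.$$
Thus $\E[R_k\mid\F_k]\to0$, and $S_k$ converges almost everywhere to some $S$.

\underline{Second step}: We pass to arbitrary increments.

Fix $\delta>0$ and put $A_k:=\{\|S_k-S_{k-2}\|>\delta\}$. Let $B_k$ be the set of those $(t,y)$ for which there is an interval $J$, composed of dyadic intervals of length $\ell_k$, such that
$$t\in J\subset I_{k-2}(t)\quad\text{and}\quad\lambda(\{s\in J:(s,y)\in A_k\})>\delta\lambda(J).$$
Both $A_k$ and $B_k$ belong to $\F_k$. Apply the weak type inequality for the one-dimensional maximal function to each section with $y$ fixed. Together with \eqref{dens} for $m=2$, it gives
$$\mu(B_k\mid\F_{k-2})\le C\delta^{-1}\mu(A_k\mid\F_{k-2}),$$
where $C$ is absolute.

By L\'evy's extension of the Borel--Cantelli lemma \cite[Theorem 12.15]{Wi}, almost surely, finitely many of a sequence of adapted events occur if and only if their conditional probabilities with respect to the preceding $\sigma$-algebras have a finite sum. We use this separately for even and odd $k$. By the first step, almost every point lies in only finitely many $A_k$. Hence almost every point lies in only finitely many $B_k$. Since $\sum_kr_{k-1}/\ell_{k-2}<\infty$, almost every point also satisfies $[t-r_{k-1},t+r_{k-1}]\subset I_{k-2}(t)$ for all large $k$.

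Consider a point with both properties, a large $k$, and $r_k\le|h|\le r_{k-1}$. Let $J$ be the union of the dyadic intervals of length $\ell_k$ which meet the segment between $t$ and $t+h$. The difference quotient of $F_k(\cdot,y)$ over $J$ is the mean of $S_k(\cdot,y)$ over $J$. Since $(t,y)\notin B_k$, this mean differs from $S_{k-2}(t,y)$ by at most $3\delta$. As $\ell_k+r_{k+1}=O(2^{-k}|h|)$, we conclude that
$$\Big\|\frac{F(t+h,y)-F(t,y)}h-S_{k-2}(t,y)\Big\|\le3\delta+O(2^{-k}).$$
Letting $\delta\to0$ along a sequence, we get $\partial_tF=S$ almost everywhere.
\end{proof}

\begin{proposition}\label{gat}
If $Z$ has the RNP and $F:X\to Z$ is Lipschitz, then $F$ is G\^ateaux differentiable $\mu$-almost everywhere.
\end{proposition}

\begin{proof}
Fix $n$. Let $\nu$ be the product of Lebesgue measure in $(y_1,\dots,y_n)$ and the distribution of $(t,y_{n+1},y_{n+2},\dots)$ under $\mu$. Then $\mu$ is equivalent to the restriction of $\nu$ to $\{0\le y_j\le r_j,\ j\le n\}$. Applying Lemma \ref{vdir} to translates, we see that every Lipschitz mapping $X\to Z$ is differentiable in the direction $v$ at $\nu$-almost every point. For $a$ in the span of $e_1,\dots,e_n$, the shear $A(t,y):=(t,y+ta)$ preserves $\nu$. Considering $F\circ A$, we find that $F'(x,v+a)$ exists $\nu$-almost everywhere, and so $\mu$-almost everywhere.

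The multiples of countably many such vectors $v+a$, with $n$ varying, are dense in $X$. Since $F$ is Lipschitz, at $\mu$-almost every $x$ the derivative $F'(x,z)$ exists for all $z$.

If $P$ is directionally porous, then at each point of $P$ the Lipschitz function $\dist(\cdot,P)$ fails to have some directional derivative. So $P$ is $\mu$-null by what we have just proved. Theorem PZ completes the proof.
\end{proof}

\section{Main results}

\begin{theorem}\label{main1}
Let $X$ be a separable Banach space, $G\subset X$ an open set and $f:G\to\R$ an arbitrary function. Then one of the assertions (i)--(iv) of Theorem Z holds at each point of $G$ outside a set from $\at$. Moreover, for every complete sequence $(v_n)$ we can write
$$N(f)=\bigcup_{n,k}N_{n,k},\qquad N_{n,k}\in\W(v_n,1/k)\quad(n\ge1,\ k\ge2).$$
\end{theorem}

\begin{proof}
Let $B\in\ct$ be any Borel set. By Proposition \ref{cap}, $B$ is a countable union of sets of zero width. By Proposition \ref{dir}, for every complete sequence $(v_n)$ it is a union of sets from $\W(v_n,1/k)$, one for each pair $n,k$. By \eqref{hull}, $B\in\at$. Now use Theorem Z to choose such a $B$ containing $N(f)$.
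\end{proof}

\begin{theorem}\label{main2}
For a subset $E$ of a separable Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $E\subset\bigcup_kN(f_k)$ for some sequence of real functions $f_k$.
\item[(b)] $E\subset\bigcup_kN(g_k)$ for some sequence of bounded continuous cone-monotone functions $g_k$ on $X$.
\item[(c)] $E$ is a countable union of sets of zero width.
\item[(d)] $E\in\at$.
\item[(e)] $E\in\ct$.
\end{enumerate}
If $X=\R^n$, these conditions hold if and only if $\lambda(E)=0$, and $n$ functions suffice in (b).
\end{theorem}

\begin{proof}
Theorem Z gives (a)$\Rightarrow$(e), Proposition \ref{cap} gives (e)$\Rightarrow$(c), and Corollary \ref{mon} gives (c)$\Rightarrow$(b). The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(e) are trivial. The implication (e)$\Rightarrow$(d) was shown in the proof of Theorem \ref{main1}. In $\R^n$, sets from $\ct$ are Lebesgue null by Fubini's theorem. The converse, with $n$ functions, follows from Proposition \ref{fin} and Corollary \ref{mon}.
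\end{proof}

In particular, \eqref{sharp} holds.

\begin{remark}
The theorem of \cite{Pr} implies that cone-monotone functions are Hadamard differentiable outside a set from $\ct^o$ (cf.\ \cite[Remark 5.6]{Za}). So (b) gives $\ct\subset\ct^o$, and hence $\ct^o=\ct$.
\end{remark}

We turn to the Fr\'echet version \cite[Theorem 5.1]{Za}. Call $L\in X^*$ a \emph{Fr\'echet subgradient} of $f$ at $x$ if $\liminf_{h\to0}(f(x+h)-f(x)-L(h))/\|h\|\ge0$, and define supergradients symmetrically. Let $N_F(f)$ be defined as $N(f)$, with the following changes. In (i) we require Fr\'echet differentiability. In (iii) and (iv) we require in addition that the linear functional be a Fr\'echet subgradient and supergradient, respectively.

\begin{corollary}\label{fre}
A $\sigma$-ideal $\I$ on a separable Banach space $X$ contains all the sets $N_F(f)$ if and only if $\at\subset\I$ and every real Lipschitz function on an open subset of $X$ is Fr\'echet differentiable outside a set from $\I$.
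\end{corollary}

\begin{proof}
We have $N(f)\subset N_F(f)$, and a Lipschitz function can satisfy only (i). So the conditions are necessary by Theorem \ref{main2}.

For sufficiency we argue as in \cite{Za}. By \cite[Lemma 2.1 and Proposition 4.1]{Za}, the assumption on Lipschitz functions implies that any $f$ has a Fr\'echet subgradient at all points with $f^-_H(x,0)>-\infty$, except for a set from $\I$. If $f^-_H(x,\cdot)$ is linear, such a subgradient is a linear minorant of it, and so equals it. Apply this to $f$ and $-f$. Since a function having both a Fr\'echet subgradient and a Fr\'echet supergradient at $x$ is Fr\'echet differentiable at $x$, we get $N_F(f)\setminus N(f)\in\I$. Finally, $N(f)\in\I$ by Theorem \ref{main1}.
\end{proof}

The last theorem shows that Lipschitz functions cannot replace the cone-monotone ones in Theorem \ref{main2}(b).

\begin{theorem}\label{main3}
There are a compactly supported Borel probability measure $\mu$ on $c_0$ and a continuous cone-monotone function $g:c_0\to[0,1]$ such that
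\begin{enumerate}
\item[(a)] every Lipschitz mapping of $c_0$ into a Banach space with the RNP is G\^ateaux differentiable $\mu$-almost everywhere, and
\item[(b)] $\mu$-almost every point belongs to $N(g)$.
\end{enumerate}
Consequently, the G\^ateaux non-differentiability sets of such mappings do not generate $\at(c_0)$.
\end{theorem}

\begin{proof}
Take the measure of Section 5. Assertion (a) is Proposition \ref{gat}, and (b) follows from Lemma \ref{carry} and Corollary \ref{mon}. The set $N(g)\in\at$ is not $\mu$-null, so by (a) it cannot be covered by countably many non-differentiability sets.
\end{proof}

\begin{remark}
In the original setting of Haslam-Jones and Ward, one function suffices in Theorem \ref{main2}(a). Let $E\subset\R^2$ be null. Write $E=E_1\cup E_2$ with disjoint $E_i\in\W(e_i,\kappa)$, and take $g_1,g_2$ from Corollary \ref{mon}. Put $f:=g_1-1$ on $E_1$, $f:=1-g_2$ on $E_2$, and $f:=0$ elsewhere. Then $g_1-1\le f\le1-g_2$. Hence $f^-_H(x,e_1)=\infty$ on $E_1$ and $f^+_H(x,e_2)=-\infty$ on $E_2$, and $E\subset N(f)$ by \eqref{inf}.

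We do not decide whether one function suffices in other spaces. Nor do we know whether Lipschitz functions can be used in Theorem \ref{main2}(b) when $X$ is an infinite-dimensional Hilbert space.
\end{remark}

\end{document}
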